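\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\rH}{{\mathrm H}}
\newcommand{\naive}{{\mathrm{naive}}}
\newcommand{\actsfromleft}{\mathrel{\circlearrowright}}
\newcommand{\actsfromright}{\mathrel{\circlearrowleft}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Burn}{Burn}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spec}{Spec}

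\begin{document}
\title[Equivariant Burnside groups]{Equivariant Burnside groups: Bundles and restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We present the equivariant Burnside group in terms of vector bundles, and obtain a short proof of the restriction theorem of Kresch and Tschinkel.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}

Fix a finite group $G$ and a field $k$ of characteristic zero that contains the $|G|$-th roots of unity. To an $n$-dimensional quasiprojective variety $U$ with a generically free $G$-action, Kresch and Tschinkel \cite{BnG} attach a class
\[
[U\actsfromright G]\in \Burn_n(G)
\]
in the \emph{equivariant Burnside group}. This group is given by blow-up relations among symbols, each of which records a stabilizer, a function field, and the weights of a normal space. According to \cite[Thm.~7.2]{struct}, for every subgroup $G'\subseteq G$ exactly one homomorphism
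\[
\Burn_n(G)\to \Burn_n(G')
\]
takes $[U\actsfromright G]$ to $[U\actsfromright G']$ for all $U$. The purpose of this note is to give a simpler proof of this result (Theorem~\ref{thm.res}).

In \cite{struct}, a symbol is rewritten in terms of a centralizer and then sent to a sum over the $G'$-orbits of its conjugates. The preservation of relations is stated without details, and uniqueness is referred to \cite[Rmk.~5.16]{BnG}. A direct verification has to match the orbits on the two sides of each relation. It also has to follow the case distinctions in the relations, and these change when characters become zero, or equal, on a subgroup. We avoid both tasks by showing:
\begin{itemize}
\item $\Burn_n(G)$ is generated by equivariant vector bundles on finite sets of points, subject to three relations that involve no subgroups, no characters, and no cases (Proposition~\ref{prop.pres});
\item the class of a projective model is the sum of the normal spaces at \emph{all} of its scheme-theoretic points, up to the action (Proposition~\ref{prop.points});
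\item up to terms of lower transcendence degree, each generator is the class of the total space of a vector bundle (Proposition~\ref{prop.gen}).
\end{itemize}
Restriction then consists in forgetting part of the action. From \cite{BnG} and \cite{struct} we take only the definitions of the group and of the classes. The other inputs are Hilbert's Theorem 90, smoothness of fixed loci, and equivariant resolution of singularities.

The homomorphism we obtain is the one of \cite{struct}, and several ingredients have precedents. Lemma~\ref{lem.split} is a form of \cite[Prop.~2.2]{BnG}, and of the no-name lemma. Proposition~\ref{prop.gen} takes the place of \cite[Rmk.~5.16]{BnG}, and we claim no priority for it; its proof uses the familiar splitting principle. Terms with a zero character are discarded in a similar way in \cite[\S4]{struct}, and the vanishing relation appears as a degenerate blow-up relation in the symbols groups of \cite{KPT}. Working with all finite $G$-sets, instead of orbits, is modeled on the classical Burnside ring.

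\section{Generalities}
\label{sec.gen}

We use the following conventions:
\begin{itemize}
\item The character group $H^\vee=\Hom(H,k^\times)$ of an abelian subgroup $H\subseteq G$ is written additively.
\item Varieties are equidimensional and may be reducible. Classes are additive over orbits of components.
\item A \emph{$G$-bundle} is a $G$-linearized vector bundle. We write $E$ also for the total space of $E$, and $\bP(E)$ for the space of lines.
\item Points of schemes need not be closed. For a point $x$ of a $G$-scheme, $G_x$ is the subgroup sending $x$ to itself. The \emph{stabilizer} $H_x$ is the kernel of the action of $G_x$ on the residue field $k(x)$. It acts linearly on the fiber at $x$ of any $G$-bundle.
\end{itemize}
Three standard facts will be used:
\begin{itemize}
\item (Hilbert's Theorem 90) If a finite group acts faithfully on a field, then every finite-dimensional semilinear representation has a basis of invariant vectors.
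\item The fixed scheme of a finite group acting on a smooth $k$-variety is smooth \cite[\S3]{Ed}.
\item Every projective $G$-variety receives an equivariant birational morphism from a smooth projective $G$-variety \cite{BM}.
\end{itemize}

\subsection*{Symbols}
The group $\Burn_n(G)$ is generated by \emph{symbols}
\[
(H,Y\actsfromleft K,\beta),
\]
where
\begin{itemize}
\item $H\subseteq G$ is abelian, and $Y=\Gamma/H$ with $H\subseteq\Gamma\subseteq N_G(H)$,
\item $K$ is a finitely generated field of transcendence degree $d\le n$ over $k$, with a faithful action of $Y$ over $k$,
\item $\beta=(b_1,\dots,b_{n-d})$ consists of nonzero characters generating $H^\vee$,
\end{itemize}
and the restriction map
\begin{equation}
\label{eqn.ass}
\rH^1(\Gamma,K^\times)\to \Hom(H,K^\times)=H^\vee
\end{equation}
is surjective. The last condition says that every character of $H$ is afforded by a one-dimensional semilinear representation of $\Gamma$ over $K$.

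We also consider \emph{generalized symbols}, in which zero characters are allowed. In the relations, a term containing a zero character is read as $0$.

\medskip\noindent
\textbf{(O):} The order of the entries of $\beta$ is immaterial.

\medskip\noindent
\textbf{(C):} Two symbols are equal if conjugation by some $g\in G$ carries the data $H$, $\Gamma$, $\beta$ of the first to those of the second, and a $k$-isomorphism of the fields intertwines the actions via this conjugation.

\medskip\noindent
\textbf{(B1):} A symbol with $b_1+b_2=0$ vanishes.

\medskip\noindent
\textbf{(B2):} A symbol with $n-d\ge 2$ satisfies
\begin{equation}
\label{eqn.B2}
\begin{split}
(H,Y\actsfromleft K,\beta)
={}&(H,Y\actsfromleft K,(b_1,b_2-b_1,b_3,\dots))\\
&+(H,Y\actsfromleft K,(b_2,b_1-b_2,b_3,\dots))\\
&+(\overline H,\Gamma/\overline H\actsfromleft K(t),(b_2,b_3,\dots)|_{\overline H}).
\end{split}
\end{equation}
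Here $\overline H=\ker(b_1-b_2)$, and $g\in\Gamma$ acts by $g(t)=u_gt$, for a cocycle $u$ lifting $b_1-b_2$ under \eqref{eqn.ass}.

\begin{rema}
\label{rem.conv}
This is the definition of \cite[\S2]{struct}, written with fields as in \cite[\S4]{toric} and \cite[\S7]{survey}. In the notation of Galois algebras our symbol is $(H,N\actsfromleft\Ind_Y^N(K),\beta)$, with $N=N_G(H)/H$ and with $\beta$ read on the factor $K$ (see Example~\ref{exa.conj}). Every Galois algebra is induced from a factor, and Shapiro's lemma turns Assumption~1 of \cite{struct} into the surjectivity of \eqref{eqn.ass}. The usual cases of \textbf{(B2)} are contained in \eqref{eqn.B2}: the first two terms on the right drop out when $b_1=b_2$, and the third when some $b_i$ lies in $\langle b_1-b_2\rangle$.
\end{rema}

\subsection*{Classes}
Call a $G$-variety $U$ \emph{divisorial} if, for every point $x$, only the identity of $H_x$ acts trivially on the fibers at $x$ of all $G$-line bundles. Equivalently, $H_x$ is abelian and $\Pic^G(U)\to H_x^\vee$ is surjective. This is Assumption~2 of \cite{struct}. It is imposed there at generic points of fixed loci, which amounts to the same because characters are locally constant on $U^{H_x}$. The condition passes to subgroups of $G$, and to every variety with an equivariant morphism to $U$.

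Let $U$ be smooth, quasiprojective, and divisorial, of dimension $n$, with generically free action. A \emph{stratum} is a component of a fixed locus $U^H$ whose generic stabilizer is $H$. One puts
\begin{equation}
\label{eqn.naive}
[U\actsfromright G]^{\naive}:=\sum_x\,(H_x,G_x/H_x\actsfromleft k(x),\beta_x),
\end{equation}
where $x$ runs over the generic points of strata, up to the action of $G$, and $\beta_x$ lists the characters of $H_x$ on the normal space of the stratum.

Suppose that $U=X\setminus(D_1\cup\dots\cup D_\ell)$, where $X$ is smooth, projective, and divisorial, and the $D_i$ are smooth $G$-invariant divisors with normal crossings. With $D_I:=\bigcap_{i\in I}D_i$, the class of $U$ is \cite[Defn.~5.4]{BnG}
\begin{equation}
\label{eqn.class}
[U\actsfromright G]:=[X\actsfromright G]^{\naive}
+\sum_{\emptyset\ne I\subseteq\{1,\dots,\ell\}}(-1)^{|I|}\,[\cN_{D_I/X}\actsfromright G]^{\naive}.
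\end{equation}
In particular, the two classes agree for $U=X$. An arbitrary quasiprojective variety with generically free action is first replaced by such a $U$, by means of an equivariant projective birational morphism. The result does not depend on the choices \cite[\S5]{BnG}. We need this fact only to give the notation its meaning.

\section{Bundles}
\label{sec.bundles}

In this section, we replace symbols by vector bundles. A \emph{$G$-set of points} is a $G$-scheme $S$ that is a finite disjoint union of spectra of finitely generated fields, all of the same transcendence degree $d$ over $k$. If $G$ is transitive on $S$ and $x\in S$, then passage to the fiber at $x$ identifies $G$-bundles on $S$ with semilinear representations of $G_x$ over $k(x)$.

\begin{lemm}
\label{lem.split}
Let $S$ be a transitive $G$-set of points and $x\in S$. Suppose that $H=H_x$ is abelian, and that each of its characters is afforded by a $G$-line bundle on $S$. Then every $G$-bundle on $S$ is a direct sum of $G$-line bundles, and is determined up to isomorphism by the multiset of characters of $H$ on its fiber at $x$.
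\end{lemm}

\begin{proof}
Work with semilinear representations of $G_x$ over $K=k(x)$. For each $b\in H^\vee$ fix a line $L_b$ affording $b$. The decomposition of a representation $V$ into $H$-eigenspaces is a $G_x$-equivariant isomorphism
\[
\bigoplus_{b\in H^\vee}L_b\otimes_K\Hom_H(L_b,V)\longrightarrow V.
\]
The action on $\Hom_H(L_b,V)$ factors through $G_x/H$, which is faithful on $K$. By Hilbert's Theorem 90 this space has an invariant basis. Hence $V\cong\bigoplus_b L_b^{\oplus m_b}$, where $m_b$ is the multiplicity of $b$ in $V$.
\end{proof}

\begin{defi}
\label{defn.germ}
A \emph{$G$-germ} of dimension $n$ is a pair $(S,E)$, where
\begin{itemize}
\item $S$ is a $G$-set of points, of transcendence degree $d\le n$,
\item $E$ is a $G$-bundle on $S$, isomorphic to a direct sum of $n-d$ $G$-line bundles,
\item $H_x$ acts faithfully on $E_x$, for every $x\in S$.
\end{itemize}
\end{defi}

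In a germ, $H_x$ is abelian and the characters of the summands of $E$ generate $H_x^\vee$. Taking tensor products, we see that Lemma~\ref{lem.split} applies to every orbit in $S$.

\begin{prop}
\label{prop.pres}
The group $\Burn_n(G)$ has a presentation with one generator $\langle S,E\rangle$ for each isomorphism class of $G$-germs of dimension $n$, and with relations
\begin{align}
\langle S\sqcup S',E\rangle&=\langle S,E|_S\rangle+\langle S',E|_{S'}\rangle,\tag{\textbf{D}}\\
\langle S,\cO\oplus F\rangle&=0,\tag{\textbf{V}}\\
\langle S,L_1\oplus L_2\oplus F\rangle&=\langle S,L_1\oplus L_1^{-1}L_2\oplus F\rangle\tag{\textbf{B}}\\
&\quad+\langle S,L_2\oplus L_1L_2^{-1}\oplus F\rangle+\langle \widetilde S,L_2\oplus F\rangle,\notag
\end{align}
imposed whenever the left side is defined. Here $S$ and $S'$ are $G$-sets of points, $L_1$ and $L_2$ are $G$-line bundles, $F$ is a direct sum of $G$-line bundles, and $\widetilde S$ is the $G$-set of generic points of $\bP(L_1\oplus L_2)$, to which the bundles are pulled back. If $S$ is transitive and $x\in S$, then
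\begin{equation}
\label{eqn.dict}
\langle S,E\rangle=(H_x,G_x/H_x\actsfromleft k(x),\beta),
\end{equation}
where $\beta$ lists the characters of $H_x$ on $E_x$.
\end{prop}

\begin{proof}
The right side of \eqref{eqn.dict} is a generalized symbol, and another choice of $x$ changes it by \textbf{(C)}. Conversely, a generalized symbol $(H,\Gamma/H\actsfromleft K,\beta)$ determines the transitive $G$-set of points $G\times_\Gamma\Spec(K)$, together with a sum of line bundles affording $\beta$. By Lemma~\ref{lem.split}, these constructions are inverse bijections between isomorphism classes of transitive germs and generalized symbols modulo \textbf{(O)} and \textbf{(C)}. By the same lemma, $E$ has a summand $\cO$ exactly when $\beta$ contains $0$. So \textbf{(D)} and \textbf{(V)} define the free abelian group on symbols modulo \textbf{(O)} and \textbf{(C)}.

It remains to translate \textbf{(B)}, and by \textbf{(D)} we may take $S$ transitive. Let $b_1$, $b_2$ be the characters of $L_1$, $L_2$ at $x$, and $b_3,\dots$ those of $F$. There is one point of $\widetilde S$ over $x$. Its field is $k(x)(t)$, with $t$ a ratio of the two coordinates, and $g(t)=u_gt$ for a cocycle $u$ of $G_x$ lifting $b_1-b_2$. Its stabilizer is therefore $\ker(b_1-b_2)$. Thus the terms on the right of \textbf{(B)} are germs, and \textbf{(B)} is formula \eqref{eqn.B2} for an arbitrary \emph{generalized} symbol.

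If no $b_i$ is zero, this is \textbf{(B2)}. If $b_i=0$ for some $i\ge3$, all terms vanish. If $(b_1,b_2)$ is $(0,b)$ or $(b,0)$, then the left side, one of the first two terms, and the last term contain a zero character. What is left is
\[
0=(H,Y\actsfromleft K,(b,-b,b_3,\dots)).
\]
These equations are either trivial or instances of \textbf{(B1)}, and every instance of \textbf{(B1)} occurs.
\end{proof}

\section{Varieties}
\label{sec.varieties}

We now express classes of varieties through germs, and germs through classes of varieties. Let $U$ be as in \eqref{eqn.naive}. Any $G$-orbit $S$ of points of $U$ is a $G$-set of points. It carries the $G$-bundle $\cN_S$ with fibers
\[
\cN_x:=(\fm_x/\fm_x^2)^\vee,\qquad \fm_x\subset\cO_{U,x}\text{ the maximal ideal}.
\]

\begin{prop}
\label{prop.points}
Each $(S,\cN_S)$ is a $G$-germ of dimension $n$, and
\[
[U\actsfromright G]^{\naive}=\sum_{S\subset U}\langle S,\cN_S\rangle.
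\]
The sum is over all $G$-orbits of points of $U$, and only finitely many terms are nonzero.
\end{prop}

\begin{proof}
Let $x\in S$ and $H\subseteq H_x$. The ideal of $U^H$ at $x$ is generated by the elements $h(f)-f$ with $h\in H$ and $f\in\fm_x$. Since $U^H$ is smooth, it follows that
\[
\dim\cO_{U^H,x}=\dim_{k(x)}\cN_x^H.
\]
An element of $H_x$ acting trivially on $\cN_x$ thus fixes the component of $U$ through $x$ pointwise, and so is the identity. As $U$ is divisorial, Lemma~\ref{lem.split} shows that $\cN_S$ is a sum of $G$-line bundles. Hence $(S,\cN_S)$ is a germ.

Taking $H=H_x$, we see that $\cN_x$ has no zero character exactly when $x$ is the generic point of a stratum. By \eqref{eqn.dict}, such orbits give the terms of \eqref{eqn.naive}, and all others give $0$.
\end{proof}

\begin{lemm}
\label{lem.total}
Let $W$ be a smooth projective divisorial $G$-variety, and $E$ a $G$-bundle on $W$ whose total space has dimension $n$ and generically free action. Regard $W\subseteq E$ as the zero section. Then
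\[
[E\actsfromright G]=\sum_{S\subset W}\langle S,\cN_S\rangle,
\]
where $\cN_S$ is formed in $E$.
\end{lemm}

\begin{proof}
The variety $X:=\bP(E\oplus\cO)$ maps to $W$, so it is divisorial. The complement of $E$ in $X$ is the smooth divisor $D:=\bP(E)$, which is empty if $E$ has rank zero. Projection from the zero section identifies $X\setminus W$, equivariantly, with the total space of $\cO_{\bP(E)}(1)=\cN_{D/X}$. So \eqref{eqn.class} reads
\[
[E\actsfromright G]=[X\actsfromright G]^{\naive}-[X\setminus W\actsfromright G]^{\naive},
\]
and we apply Proposition~\ref{prop.points} to both terms.
\end{proof}

\begin{prop}
\label{prop.gen}
The classes $[U\actsfromright G]$ of smooth quasiprojective varieties generate $\Burn_n(G)$.
\end{prop}

\begin{proof}
Let $(S,E)$ be a transitive germ of transcendence degree $d$. We first extend it to a pair $(W,E)$ as in Lemma~\ref{lem.total}.

Let $\Fl$ be the variety of complete flags in the regular representation $R$ of $G$, and let $M_1,\dots,M_{|G|}$ be the successive quotients of the tautological flag. An element of a stabilizer that acts trivially on the fibers of all the $M_j$ is unipotent and of finite order, hence is the identity. So $\Fl$ is divisorial.

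By Lemma~\ref{lem.split}, $R\otimes\cO_S$ is a direct sum of $G$-line bundles. The partial sums define an equivariant morphism
\[
\varphi\colon S\to\Fl,
\]
and the summands are isomorphic to the $\varphi^*M_j$. For $x\in S$, every character of $H_x$ occurs in $R$. By the lemma again, every $G$-line bundle on $S$ is isomorphic to some $\varphi^*M_j$. Hence $E$ is the pullback of a $G$-bundle on $\Fl$.

Take a projective $G$-variety with generic points $S$, for instance the normalization in $S$ of a projective model of $S/G$. Let $W$ be an equivariant resolution of the closure of the graph of $\varphi$. Then $\varphi$ extends to $W$, so $W$ is divisorial and $E$ extends to a $G$-bundle on $W$. The action on the total space is generically free, since $H_x$ is faithful on $E_x$ for $x\in S$.

In Lemma~\ref{lem.total}, the generic points of $W$ contribute $\langle S,E\rangle$, and all other points have transcendence degree less than $d$. The proposition follows by induction on $d$.
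\end{proof}

\section{Restrictions}
\label{sec.restr}

Let $G'\subseteq G$ be a subgroup. We indicate by a subscript the group with respect to which a germ is taken.

\begin{theo}[{\cite[Thm.~7.2]{struct}}]
\label{thm.res}
Let $n\ge0$. There is exactly one homomorphism
\[
\res^G_{G'}\colon\Burn_n(G)\to\Burn_n(G')
\]
such that
\[
\res^G_{G'}[U\actsfromright G]=[U\actsfromright G']
\]
for every quasiprojective variety $U$ of dimension $n$ with generically free $G$-action. It sends $\langle S,E\rangle_G$ to $\langle S,E\rangle_{G'}$, and it preserves naive classes as well.
\end{theo}

\begin{proof}
A $G$-germ is a $G'$-germ, and each relation \textbf{(D)}, \textbf{(V)}, \textbf{(B)} for $G$ is an instance of the same relation for $G'$. By Proposition~\ref{prop.pres}, the rule $\langle S,E\rangle_G\mapsto\langle S,E\rangle_{G'}$ defines a homomorphism.

Let $U$ be as in \eqref{eqn.naive}, and split each $G$-orbit $S$ of points of $U$ into $G'$-orbits $S'$. By Proposition~\ref{prop.points} and \textbf{(D)},
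\[
\res^G_{G'}[U\actsfromright G]^{\naive}
=\sum_{S}\langle S,\cN_S\rangle_{G'}
=\sum_{S'}\langle S',\cN_{S'}\rangle_{G'}
=[U\actsfromright G']^{\naive}.
\]
For general $U$, a model, compactification, and boundary that are admissible in \eqref{eqn.class} for $G$ are admissible for $G'$. Applying the last equality to each term of \eqref{eqn.class} gives $\res^G_{G'}[U\actsfromright G]=[U\actsfromright G']$.

Uniqueness follows from Proposition~\ref{prop.gen}.
\end{proof}

\begin{rema}
\label{rem.formula}
The $G'$-orbits in $G\times_\Gamma\Spec(K)$ are indexed by double cosets. Writing ${}^g(-)$ for conjugation by $g$, we find that $(H,\Gamma/H\actsfromleft K,\beta)$ restricts to
\[
\sum_{g\in G'\backslash G/\Gamma}
\bigl({}^gH\cap G',\ ({}^g\Gamma\cap G')/({}^gH\cap G')\actsfromleft K,\ {}^g\beta|_{{}^gH\cap G'}\bigr),
\]
where terms with a zero character are omitted. This is the formula of \cite[\S7]{struct}, with each Galois algebra broken into orbits of fields.
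\end{rema}

\begin{rema}
\label{rem.unique}
By \eqref{eqn.class} and Proposition~\ref{prop.gen}, naive classes also generate $\Burn_n(G)$, so they too characterize $\res^G_{G'}$. Classes of projective varieties do not suffice. For $n=1$ there are no blow-up relations, and each symbol with $d=1$ comes from a unique smooth projective $G$-curve. The quotient of $\Burn_1(G)$ by the classes of projective curves is therefore free on the symbols with $d=0$, taken modulo \textbf{(C)}, and is nonzero when $G$ is nontrivial.
\end{rema}

\begin{exam}
\label{exa.conj}
The convention of Remark~\ref{rem.conv}, that $\beta$ is tied to a field factor, is forced by the theorem. Let $G'=H\times Y$ with $H\cong Y\cong C_3$, and let $G=G'\rtimes C_2$, with $C_2$ acting by inversion. Suppose that $k$ has a cyclic cubic extension $K$, identify its Galois group with $Y$, and write $K^-$ for $K$ with the inverse action. For $0\ne b\in H^\vee$,
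\[
\res^G_{G'}(H,Y\actsfromleft K,(b))=(H,Y\actsfromleft K,(b))+(H,Y\actsfromleft K^-,(-b)).
\]
The group $\Burn_1(G')$ is free on isomorphism classes of symbols, and $K^-$ is not equivariantly isomorphic to $K$, since $\Aut(K/k)$ is abelian. So the right side changes when $b$ is replaced by $-b$. By uniqueness, no restriction homomorphism could exist if \textbf{(C)} allowed one to conjugate $\beta$ without conjugating the action on $K$.
\end{exam}

\end{document}
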